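\documentclass{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\one}{\mathbf 1}

\title{Front velocity in nonreciprocal bistable lattices from the parameters alone: exact expression, expansion to all orders, and depinning law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The velocity of a front in a nonreciprocal chain of cubic bistable elements was recently expressed through a profile that has to be computed numerically. This work removes that input. When both couplings are positive, the velocity equals a minimax over polynomials, and every trial polynomial bounds it from both sides. For weak discreteness, an algebraic recursion gives the velocity and the profile to all orders, with a proven, exponentially small remainder. The same series describes fronts when one coupling is negative. For any discreteness and positive couplings, the velocity vanishes at a pinning threshold with exponent $1-1/m$, where $m$ is even. When the total coupling does not exceed the linear growth rate, I prove that $m=2$ and give the threshold and the prefactor in terms of convergent series.
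\end{abstract}

\subsection*{Introduction}

A chain of bistable elements carries a signal by switching them one after another. The switching region is a \textit{front}, and its velocity sets the rate of transmission. Experiments in mechanics and optics show that a nonreciprocal coupling can tune and even reverse this velocity \cite{veenstra,aguilera}. Discreteness works against the motion and may stop it altogether, which is known as \textit{pinning} \cite{keener}.

Pinto-Ramos \cite{pinto} related the velocity to a continuous profile reconstructed from simulations, and left open how to obtain both from the parameters. Several partial answers exist. For positive couplings, the front exists and has a unique velocity \cite{zinner,mp}, which obeys a minimax principle \cite{hps}. Regions of pinning and reversal are known \cite{hjss}. Explicit results are available for piecewise linear or specially designed nonlinearities \cite{fath,stehlik,hesoun}. For weak discreteness, there are formal expansions in the reciprocal case \cite{keener,king}. The sharpest rigorous nonreciprocal result I know is that of Hupkes and Juki\'c \cite{hj}. It gives the continuum velocity with an algebraic error, under a sign condition linking the bias to the nonreciprocity.

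Near pinning, a square-root law has been derived formally \cite{kladko,carpio}, and depinning laws have been proven under nondegeneracy hypotheses \cite{scheel}. The square-root formula presumes that the last stationary front is unique and disappears in a nondegenerate fold. These are Conditions A and B of Hoffman and Mallet-Paret \cite{hmp}. They hold for generic nonlinearities, which does not decide the cubic case. Al Haj and Monneau \cite{alhaj} list the behavior of the velocity at the edge of pinning as an open question for general lattices.

In this work, I first obtain an exact expression for the velocity in which no unknown profile appears. Then, I solve for the profile and the velocity to all orders. For the cubic model, this replaces the algebraic error of \cite{hj} by an exponentially small one, and removes both the sign condition and the need for positive couplings. Finally, I prove a depinning law without any nondegeneracy hypothesis, and establish Conditions A and B in an explicit range that contains the couplings used in \cite{pinto}.

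\subsection*{Theoretical model}

\subsubsection*{The chain and its parameters}

The model of \cite{pinto}, on an infinite chain, is
\begin{equation}
\dot A_k=F(A)_k\equiv f(A_k)+p(A_{k+1}-A_k)+q(A_{k-1}-A_k),\qquad f(A)=\eta+\epsilon A-A^3, \label{model}
\end{equation}
with $p=D-\alpha$, $q=D+\alpha$ and $\epsilon,D>0$. It is bistable for $|\eta|<\eta_*=2(\epsilon/3)^{3/2}$, which is assumed throughout. Define
\begin{equation}
\vartheta=\tfrac13\arcsin\frac{\eta}{\eta_*},\qquad r=\sqrt\epsilon\cos\vartheta,\qquad a=-\sqrt3\tan\vartheta,\qquad h=\frac{r}{\sqrt{2D}},\qquad \beta=\frac\alpha D. \label{par}
\end{equation}
The substitution $A=r(u-a/3)$ gives $f=r^3(1-u^2)(u-a)$, with $|a|<1$. The zeros $A_-<A_{\rm m}<A_+$ of $f$ correspond to $u=-1,a,1$, and $A_-<0<A_+$. The number $h$ is the lattice spacing in units of the continuum front width.

\subsubsection*{Front position and velocity}

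A front is a solution $A_k=U(k-vt)$ with $U(\pm\infty)=A_\pm$. For $|\alpha|<D$, I use the following facts \cite[Theorems 2.1 and 2.2]{mp}. A nondecreasing front exists. Its velocity $v$ is unique and continuous in the parameters. If $v\ne0$, then $U'>0$, and $U'/|U-A_\pm|$ has a finite positive limit at $\pm\infty$. The reflection $A_k\to-A_{-k}$ gives $v(\eta,\alpha)=-v(-\eta,-\alpha)$.

The hopping motion studied in \cite{pinto} is determined by $U$ and $v$. There, the position is $x_0=i-A_i/(A_{i+1}-A_i)$, where $A_i\le0<A_{i+1}$. Differentiation gives
\[
\dot x_0=v\,\frac{U(z+1)U'(z)-U(z)U'(z+1)}{[U(z+1)-U(z)]^2},\qquad z=i-vt,
\]
and the time average of $\dot x_0$ is $v$.

\subsubsection*{Two comparison rules}

For $|\alpha|<D$, Eq.~\eqref{model} preserves the order between bounded sub- and supersolutions. Choose $\nu,\kappa>0$ such that $f'\le-\kappa$ within $2\nu$ of $A_\pm$. The choice is locally uniform in the parameters. The following rules hold, together with their mirror images under the reflection.

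\begin{itemize}
\item[(i)] Let $B\in C^1$ have $B'>0$ and $B(\pm\infty)=A_\pm$. If $F(B(z+\cdot))_0\le-cB'(z)$ for all $z$, then $v\ge c$.
\item[(ii)] Let a bounded sequence satisfy $B_k\ge A_--\nu/2$ for all $k$, $B_k\ge A_+-\nu/2$ for large $k$, and $\inf B_k<A_+$. If $F(B)\le0$, then $v\ge0$.
\end{itemize}

Both follow from the construction of Fife and McLeod \cite{fife}. For (i), put $\bar A_k=B(k-ct+z_0+\ell(1-e^{-\kappa t}))+\nu e^{-\kappa t}$. Then
\[
\dot{\bar A}-F(\bar A)\ge e^{-\kappa t}\left[\ell\kappa B'-\nu(\kappa+f')\right],
\]
with $f'$ evaluated between $B$ and $B+\nu$. The bracket is nonnegative where $B$ is within $\nu$ of $A_\pm$, and also elsewhere if $\ell$ is large. For large $z_0$, $\bar A$ lies above the front initially, and hence forever. This forces $v\ge c$. For (ii), suppose $v<0$. The analogous subsolution $U(k-vt-z_0-\ell(1-e^{-\kappa t}))-\nu e^{-\kappa t}$ stays below $B$ and tends to $A_+$ at every site, a contradiction.

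\subsection*{Results}

\subsubsection*{An exact expression without the profile}

It is convenient to describe a trial shape by its slope. For a continuous $P>0$ on $[-1,1]$, let $du/dz=h(1-u^2)P(u)$. The neighbors $u_\pm$ of an element in the state $u$ are then given by
\begin{equation}
\int_u^{u_\pm}\frac{dy}{(1-y^2)P(y)}=\pm h. \label{neigh}
\end{equation}
According to Eq.~\eqref{model}, this element moves as if the shape had the velocity
\begin{equation}
\mathcal V_P(u)=-\frac{r^2(1-u^2)(u-a)+p(u_+-u)+q(u_--u)}{h(1-u^2)P(u)},\qquad |u|<1. \label{V}
\end{equation}

\begin{result}
Let $|\alpha|<D$. Every such $P$ satisfies $\inf_u\mathcal V_P\le v\le\sup_u\mathcal V_P$. Moreover,
\begin{equation}
v=\max\Big\{0,\ \sup_P\inf_u\mathcal V_P(u)\Big\}+\min\Big\{0,\ \inf_P\sup_u\mathcal V_P(u)\Big\}, \label{minimax}
\end{equation}
where $P$ runs over the polynomials that are positive on $[-1,1]$.
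\end{result}

The bounds are rule (i) and its mirror image, and they imply \eqref{minimax} if $v=0$. If $v\ne0$, the true front defines a function $P_*$ with $\mathcal V_{P_*}\equiv v$. The tail behavior quoted above makes $P_*$ continuous and positive on the closed interval. Now put $\Delta_\pm=\operatorname{artanh}u_\pm-\operatorname{artanh}u$, so that
\[
\frac{u_\pm-u}{1-u^2}=\frac{\tanh\Delta_\pm}{1+u\tanh\Delta_\pm}.
\]
By \eqref{neigh}, $|\Delta_\pm|\le h\max P$, and $\Delta_\pm$ converges uniformly in $u$ when $P\to P_*$ uniformly. Thus, polynomial approximations of $P_*$ give $\mathcal V_P\to v$ uniformly, which proves \eqref{minimax}.

Result 1 is a polynomial, nonreciprocal form of the principle in \cite{hps}. The constant $P=h^{-1}\operatorname{arsinh}h$ already gives a closed enclosure at any discreteness:
\[
v=\frac1{\operatorname{arsinh}h}\left[r^2a+\frac{2\alpha h\sqrt{1+h^2}-r^2h^2u(1-u^2)}{1+h^2(1-u^2)}\right]\quad\text{for some }u\in[-1,1].
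\]
The advantage of this form is that far better polynomials can be written down explicitly.

\subsubsection*{Series representation of the profile and the velocity}

Write $P=1+Q$ and $w=(1-u^2)P$. Define $Y_1=1$ and $Y_{j+1}=(wY_j)'$, where the prime is $\partial_u$. The Taylor series of the flow of $w$ is $u_\pm=u+w\sum_{j\ge1}(\pm h)^jY_j/j!$. Substituting it in \eqref{V} gives
\begin{equation}
\mathcal V_P=2\alpha+Dh\left[2a-\mathcal MQ-\mathcal N(Q)\right], \label{split}
\end{equation}
where
\[
\mathcal MQ=(1-u^2)Q'+(2a-4u)Q,\qquad
\mathcal N(Q)=\frac{2(u-a)Q^2}{1+Q}+2\sum_{j\ge3}\gamma_j\frac{h^{j-2}Y_j}{j!}.
\]
Here $\gamma_j=1$ for even $j$ and $\gamma_j=-\beta$ for odd $j$.

Set $Q=\sum_{n\ge1}h^nP_n(u)$, and let $R_n$ be the coefficient of $h^n$ in $\mathcal N(Q)$. It involves only $P_1,\dots,P_{n-1}$. Equation \eqref{split} is independent of $u$, order by order, if there are constants $\sigma_n$ such that
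\begin{equation}
\mathcal MP_n+\sigma_n=-R_n. \label{rec}
\end{equation}
If $\deg P_i\le i$ for $i<n$, the coefficient of $h^i$ in $Y_j$ has degree at most $i+j-1$. Hence $\deg R_n\le n+1$. Since
\begin{equation}
\mathcal Mu^k=ku^{k-1}+2au^k-(k+4)u^{k+1}, \label{Mk}
\end{equation}
Eq.~\eqref{rec} is a triangular system. It has a unique polynomial solution $(P_n,\sigma_n)$, and $\deg P_n\le n$. The first two polynomials are
\[
P_1=-\frac\beta5(2u+a),\qquad
P_2=\frac16-\frac{5u^2+2au+a^2}{15}+\beta^2\,\frac{1120u^2+808au+269a^2-340}{2250}.
\]
With $\sigma_0=2a$, define
\[
Q_N=\sum_{n=1}^Nh^nP_n,\qquad v_N=2\alpha+Dh\sum_{n=0}^N\sigma_nh^n.
\]
Through \eqref{par}, these are explicit functions of $\eta,\epsilon,D,\alpha$. For instance,
\begin{equation}
v_2=2\alpha+2Dha-\frac{2\alpha h^2}{15}(2-3a^2)-Dh^3a\left[\frac{3-2a^2}{15}-\frac{\alpha^2}{D^2}\,\frac{236-179a^2}{1125}\right]. \label{v2}
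\end{equation}

To bound the remainder, fix $N\ge0$ and put $b=\max(1,|\beta|)$ and $h_N=1/[24b(N+1)]$. For a series $Z=\sum Z_{nk}h^nu^k$, define
\[
\|Z\|=\sum|Z_{nk}|\,h_N^n2^k,\qquad [Z]=\sum(k+4)|Z_{nk}|\,h_N^n2^k.
\]
The first norm is submultiplicative. In \eqref{Mk}, the last term has norm $2(k+4)2^k$, and the other two have total norm at most $(k+4)2^k/2$. Thus, for any $\sigma$ independent of $u$,
\begin{equation}
\|\mathcal MQ+\sigma\|\ge\|\sigma\|+\tfrac32[Q]. \label{inv}
\end{equation}

Suppose that $[Q]\le1$ and $\deg_uQ\le N$. Then $\|Q\|\le1/4$, $\|w\|\le25/4$, and $\|Y_2\|\le4+\frac52[Q]\le13/2$. Differentiating a polynomial of degree $d$ multiplies its norm by at most $d/2$, and $\deg_u(wY_j)\le(j+1)(N+1)$. Therefore
\[
\frac{\|h^{j-2}Y_j\|}{j!}\le\frac{13}4\left(\frac{25(N+1)h_N}{8}\right)^{j-2}=\frac{13}4\left(\frac{25}{192b}\right)^{j-2},\qquad j\ge2.
\]
The flow of $w$ is real analytic for all real times when $|u|<1$, so this estimate justifies the Taylor series, and hence \eqref{split}, for $h\le h_N$. It also gives
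\begin{equation}
\|\mathcal N(Q)\|\le6\cdot\frac{1/16}{3/4}+\frac{13}2\cdot\frac{25}{167}<\frac32. \label{Nb}
\end{equation}

Start from $Q_0=0$. The terms of $\mathcal N(Q_n)$ up to order $n+1$ are $R_1,\dots,R_{n+1}$. By \eqref{rec}, \eqref{inv} and \eqref{Nb}, $[Q_n]\le1$ implies $[Q_{n+1}]\le1$ for $n<N$. Thus $[Q_N]\le1$ and $\sum_{n=1}^N|\sigma_n|h_N^n\le3/2$. In particular, $1+Q_N\ge3/4$ for $|u|\le1$ and $h\le h_N$. Only the terms of $\mathcal N(Q_N)$ of order above $N$ remain in $\mathcal V_{1+Q_N}-v_N$. So, for any $\beta$,
\begin{equation}
\sup_u|\mathcal V_{1+Q_N}(u)-v_N|\le\tfrac32Dh\,(h/h_N)^{N+1},\qquad h\le h_N. \label{res}
\end{equation}
Result 1 turns this into a bound on the true velocity. Using $24/66<1/e$ for the second statement, one obtains the following.

\begin{result}
Let $|\alpha|<D$. For every $N\ge0$ with $24(N+1)h\le1$,
\[
|v-v_N|\le\tfrac32Dh\,[24(N+1)h]^{N+1}.
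\]
If $h\le1/66$ and $N+1=\lfloor1/(66h)\rfloor$, then
\begin{equation}
|v-v_N|\le5Dh\,e^{-1/(66h)}. \label{expo}
\end{equation}
\end{result}

The case $N=0$ has the accuracy of \cite{hj}. The bounds are uniform in $a$ and $\beta$, and they hold through pinning and reversal. In particular, pinning can occur only where the explicit function $v_N$ is exponentially small.

\subsubsection*{The profile, and nonreciprocity of any strength}

For $|\alpha|>D$, the comparison rules fail and the existence theorem of \cite{mp} does not apply. Nevertheless, \eqref{res} still holds, and a true front can be built near the approximate one. The strategy is that of \cite{bates,hj}, with a direct Fourier estimate that needs no sign condition.

\begin{result}
Fix $|a|<1$ and any real $\beta$, not both zero. Let $N+1=\lfloor1/(66bh)\rfloor$, and define $W_N(x)$ by
\[
x=\int_0^{W_N}\frac{du}{(1-u^2)(1+Q_N(u))}.
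\]
For all small $h$, Eq.~\eqref{model} has a front $A_k=r[W(h(k-vt))-a/3]$ with
\[
\|W-W_N\|_{H^1}+\frac{|v-v_N|}{Dh}\le C(a,\beta)\,e^{-1/(66bh)}.
\]
\end{result}

To prove it, put $v=2\alpha+Dh\sigma$ and $f_0(u)=2(1-u^2)(u-a)$. The front equation is $\mathcal D_hW+\sigma W'+f_0(W)=0$, where
\[
h^2\mathcal D_hW=(1-\beta)W(x+h)+(1+\beta)W(x-h)-2W+2\beta hW'.
\]
Let $\bar\sigma$ correspond to $v_N$. By \eqref{res}, the pair $(W_N,\bar\sigma)$ leaves a residual of size $O(e^{-1/(66bh)})$ in $L^2$. The $n$th terms of $Q_N$ and $\bar\sigma$ are at most $\frac32e^{-n}$, and each vanishes as $h\to0$ for $n\ge1$. Hence $\bar\sigma\to2a$ and $Q_N\to0$ uniformly. It follows that $W_N\to\tanh$ uniformly and $W_N'\to\operatorname{sech}^2$ in $L^2$.

The operator $1-\mathcal D_h-\bar\sigma\partial_x$ has the Fourier symbol
\[
1+\frac{2(1-\cos h\xi)}{h^2}-i\xi\left[\bar\sigma+\frac{2\beta}h\Big(1-\frac{\sin h\xi}{h\xi}\Big)\right].
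\]
The real part is always at least $1$, and at least $1+4\xi^2/\pi^2$ for $|h\xi|\le\pi$. For $|h\xi|\ge\pi$ and small $h$, the bracket stays away from zero, because $\beta\ne0$ or $a\ne0$. The modulus is thus at least $c(1+|\xi|)$, and the inverse $T_h:L^2\to H^1$ is uniformly bounded. The symbols also converge locally uniformly, so $T_h\to(1-\partial_x^2-2a\partial_x)^{-1}$ in the operator norm of $L^2$.

Consider the linear problem
\[
[\mathcal D_h+\bar\sigma\partial_x+f_0'(W_N)]\zeta+sW_N'=y,\qquad \zeta\perp\operatorname{sech}^2x,\quad s\in\mathbb R.
\]
It is equivalent to $\zeta-T_h[(1+f_0'(W_N))\zeta+sW_N']=-T_hy$. The operator on the left converges in norm to its continuum counterpart. That limit is invertible, since $\partial_x^2+2a\partial_x+f_0'(\tanh x)$ has Fredholm index zero, kernel $\operatorname{sech}^2x$, and adjoint kernel $e^{2ax}\operatorname{sech}^2x>0$. For small $h$, the problem therefore has a unique solution, and the bound on $T_h$ gives $\|\zeta\|_{H^1}+|s|\le C\|y\|_{L^2}$.

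For $W=W_N+\zeta$ and $\sigma=\bar\sigma+s$, the front equation is this linear problem with $-y$ equal to the residual plus $s\zeta'+\frac12f_0''(W_N)\zeta^2-2\zeta^3$. These terms map $H^1\times\mathbb R$ to $L^2$ with Lipschitz constant $O(\rho)$ on a ball of small radius $\rho$. The contraction principle gives Result 3.

\subsubsection*{The velocity at a pinning threshold}

From here on, $|\alpha|<D$ and the discreteness is arbitrary. Both $f$ and $A_\pm$ increase with $\eta$. A front therefore stays below a suitable translate of any front with larger $\eta$, so $v$ is nonincreasing in $\eta$. Call $\eta_c\in(-\eta_*,\eta_*)$ a \textit{threshold} if $v(\eta_c)=0$ and $v<0$ for $\eta>\eta_c$. The opposite edge of pinning follows by reflection.

Below, $F$ and $A_\pm$ are evaluated at $\eta_c$, $\|\cdot\|$ is the supremum norm, and $\one$ is the sequence of ones. Let $\mathcal E$ be the set of nondecreasing stationary sequences from $A_-$ to $A_+$. They solve
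\begin{equation}
pE_{k+1}+qE_{k-1}=G(E_k),\qquad G(A)=A^3+(2D-\epsilon)A-\eta_c, \label{map}
\end{equation}
and $A_-<E_k<A_+$, since equality at one site would spread to all sites.

\begin{result}
At any threshold, $\mathcal E$ is finite up to shifts. Each $E\in\mathcal E$ lies on an analytic branch $E(s)$ of stationary fronts, normalized in \eqref{branch}, with bias $\eta_c-g_Es^{m_E}+\dots$, where $g_E>0$ and $m_E$ is even. As $\delta=\eta-\eta_c\downarrow0$,
\begin{equation}
\frac1{|v|}=(1+o(1))\sum_{E\in\mathcal E/\text{shifts}}\frac{2\pi\,g_E^{-1/m_E}}{m_E\sin(\pi/m_E)}\;\delta^{-1+1/m_E}. \label{law}
\end{equation}
Moreover, $v=0$ on an interval of positive length below $\eta_c$.
\end{result}

The proof has five steps.

\textit{Step 1: compactness.} Take a sequence of nondecreasing fronts $U_n$ with $\delta_n\downarrow0$, or a sequence in $\mathcal E$ viewed as step functions. I claim that, for each small $\mu>0$, the interval where $A_-+\mu<U_n<A_+-\mu$ has bounded length.

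Otherwise, center the profiles at its left end and use Helly's theorem. The velocities tend to zero, so the limit solves the stationary equation almost everywhere. Sampling it gives a nondecreasing stationary sequence $B$ from $A_-$ to $A_{\rm m}$. Summing its equations yields
\[
\sum_kf(B_k)=2\alpha(A_{\rm m}-A_-).
\]
The left side is negative, because $f<0$ on $(A_-,A_{\rm m})$ and a pure step is not stationary. Thus $\alpha<0$. Centering at the right end gives a sequence from $A_{\rm m}$ to $A_+$ and $\alpha>0$, a contradiction.

Consequently, after shifts, snapshots of these fronts have a subsequence converging in $\ell^\infty$. Any limit $B$ is nondecreasing and joins $A_-$ to $A_+$. It satisfies $F(B)\ge0$, because $\dot A\ge0$.

\textit{Step 2: a positive zero mode.} Fix $E\in\mathcal E$ and put $L=F'(E)$. Rule (ii), applied slightly above $\eta_c$, shows that
\begin{equation}
\text{no }B\text{ close to }E\text{ has }\sup_kF(B)_k<0. \label{nobar}
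\end{equation}
So the range of $L$ misses the open cone $\{y:\sup y_k<0\}$. By the Hahn--Banach theorem, a nonzero positive functional $\psi$ annihilates this range.

Write $L=L_0+K$, where $L_0$ has $f'(E_k)$ replaced by $\min(f'(E_k),-\kappa)$. Then $K$ is diagonal with finite support, and $L_0$ is invertible by a Neumann series with summable rows. Hence $L$ has index zero, and $\psi=-\psi KL_0^{-1}$ is a summable sequence. With $\phi_k\propto(q/p)^k\psi_k$, one has
\begin{equation}
p\psi_{k-1}+q\psi_{k+1}=G'(E_k)\psi_k,\qquad p\phi_{k+1}+q\phi_{k-1}=G'(E_k)\phi_k. \label{modes}
\end{equation}
All $\psi_k$ are positive, since one zero would force all to vanish.

By the Poincar\'e--Perron theorem, $\phi_{k+1}/\phi_k$ tends at $\pm\infty$ to a root of
\begin{equation}
p\lambda+q/\lambda=G'(A_\pm). \label{roots}
\end{equation}
Since $G'(A_\pm)>p+q$, one root lies below both $1$ and $q/p$, and the other lies above both. Summability of $\psi$ selects the small root $\lambda_+$ at $+\infty$ and the large root $\lambda_-$ at $-\infty$. Thus $\psi$ and $\phi$ decay exponentially. Any independent solution is unbounded, so $\phi$ spans the kernel of $L$.

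Normalize $\psi\cdot\one=\psi\cdot\phi=1$. The map $(\xi,\mu)\mapsto L\xi+\mu\one$ is an isomorphism from $\{\psi\cdot\xi=0\}\times\mathbb R$ onto $\ell^\infty$. The implicit function theorem gives locally unique analytic functions $E(s)$ and $g(s)$ with
\begin{equation}
F(E(s))=g(s)\one,\qquad \psi\cdot(E(s)-E)=s. \label{branch}
\end{equation}
They satisfy $E'(0)=\phi$ and $g(0)=g'(0)=0$. By \eqref{nobar}, $g\ge0$.

\textit{Step 3: $g$ is not identically zero.} This rests on Ushiki's theorem that entire maps have no saddle connections \cite{ushiki}; I include an argument for the local form needed here. Equation \eqref{map} defines a polynomial automorphism of $\mathbb C^2$ with saddles $(A_\pm,A_\pm)$. By Poincar\'e's classical construction, the unstable manifold at $A_-$ and the stable manifold at $A_+$ are the images of entire injective immersions $\Gamma_\pm(x)=(\Phi_\pm(x),\Phi_\pm(\lambda_\pm x))$, where
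\begin{equation}
\Phi_\pm(x)=A_\pm+\sum_{n\ge1}e_nx^n,\qquad
[p\lambda_\pm^n+q\lambda_\pm^{-n}-G'(A_\pm)]e_n=3A_\pm\!\sum_{i+j=n}\!e_ie_j+\!\sum_{i+j+l=n}\!e_ie_je_l, \label{Phi}
\end{equation}
and $e_1=1$.

If $g\equiv0$, all $E(s)$ are stationary. Their tails stay near the saddles and so converge to them. The closed set $\{(x,y):\Gamma_-(x)=\Gamma_+(y)\}$ is then uncountable and has non-isolated points. Near such a point the two analytic curves coincide. The non-isolated points therefore form the graph of an injective holomorphic function $y=\Theta(x)$ on an open set $\Omega$.

This graph is closed, so $\Theta\to\infty$ at the boundary of $\Omega$. The saddles are distinct, so $0\notin\Omega$ and $\Theta\ne0$. Thus $1/\Theta$, extended by zero, is continuous, and holomorphic where it is nonzero. By Rad\'o's theorem it is entire. It vanishes at $0$ and takes each nonzero value at most once, so $\Theta=C/x$. But then $\Gamma_-(x)=\Gamma_+(C/x)$ is bounded, contradicting Liouville's theorem.

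It follows that $g=g_Es^{m_E}+\dots$ with $m_E$ even and $g_E>0$. Each $E$ is then an isolated zero of $F$, and Step 1 gives finiteness. Also, $E(s)$ is stationary at the bias $\eta_c-g(s)$. Rule (ii) and its mirror image give $v=0$ there.

\textit{Step 4: the moving front visits every $E$.} Let $A(t)$ be the front at $\eta_c+\delta$, so that $\dot A>0$. Choose $k_0$ such that $E_k$ is within $\nu$ of its limit for $|k|\ge k_0$. Let $t_\delta$ be the first time at which $A_k=E_k$ for some $|k|\le k_0$. By Step 1, $A(t_\delta)$ has limit points $B$ as $\delta\to0$. Each has $F(B)\ge0$ and $B_k\le E_k$ for $|k|\le k_0$, with equality somewhere.

A positive maximum of $B-E$ would lie in a tail, where $f$ decreases between $E_k$ and $B_k$. It would give $F(B)_k<0$. Hence $B\le E$ everywhere. At a contact site, $F(B)_k\ge0$ forces contact at both neighbors. Therefore $B=E$, that is, $A(t_\delta)\to E$.

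\textit{Step 5: the time of passage.} Surround the elements of $\mathcal E$ by disjoint balls of small radius $\rho$. Outside them, Step 1 gives $\sum_k\dot A_k\ge c(\rho)>0$ for small $\delta$. The integral of this sum over one period $1/|v|$ is the height of the front. So the time per period spent outside the balls is bounded.

Since $A(t)$ is monotone, it stays in the ball around $E$ during a single interval $[t_{\rm in},t_{\rm out}]$. By shift symmetry, $1/|v|$ is the sum of these durations over $\mathcal E/\text{shifts}$, plus a bounded term. At both ends of the interval, Step 1 and $\psi>0$ give $\psi\cdot\dot A\ge c(\rho)$.

Inside the ball, write $A=E(s)+\xi$ with $s=\psi\cdot(A-E)$. Then
\[
\dot A=(g(s)+\delta)\one+L\xi+O(\rho\|\xi\|).
\]
The isomorphism of Step 2 gives $\|\xi\|\le C\|\dot A\|$, with $C$ independent of $\rho$ and $\delta$. Hence
\begin{equation}
\dot s=g(s)+\delta+O(\rho\|\dot A\|). \label{sdot}
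\end{equation}
It remains to compare $\|\dot A\|$ with $\dot s$. The positive sequence $y=\dot A$ obeys $\dot y=L_0y+Ky+(f'(A)-f'(E))y$, and $\|Ky\|\le C\psi\cdot y=C\dot s$. In terms of upper derivatives,
\[
|\ddot s|\le C\rho\,\dot s,\qquad \frac{d\|y\|}{dt}\le(C\rho-\kappa)\|y\|+C\dot s,\qquad\text{so}\qquad
\frac d{dt}\frac{\|y\|}{\dot s}\le-\frac\kappa2\frac{\|y\|}{\dot s}+C.
\]
At entry, the ratio $\|y\|/\dot s$ is bounded independently of $\delta$. After a delay $\tau_\rho$ independent of $\delta$, it is therefore at most $4C/\kappa$. From then on, \eqref{sdot} becomes
\[
\dot s=(1+O(\rho))\,(g(s)+\delta).
\]

During the delay, $\dot s$ stays bounded away from zero, whereas $\dot s(t_\delta)\to0$ by Step 4. Thus $t_{\rm in}+\tau_\rho<t_\delta<t_{\rm out}$ for small $\delta$. At the two outer times, $g(s)$ is bounded away from zero, and so is $|s|$. There $s$ has opposite signs, because it increases and $s(t_\delta)\to0$. The duration is consequently
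\[
(1+O(\rho)+o(1))\int_{-\infty}^{\infty}\frac{ds}{\delta+g_Es^{m_E}}.
\]
Evaluating the integral, and letting first $\delta\to0$ and then $\rho\to0$, proves \eqref{law}.

\subsubsection*{The square-root law for strong discreteness}

For $2D\le\epsilon$, the sum \eqref{law} has a single term and its exponent is $1/2$. The two arguments below adapt to the lattice the idea of a negative Schwarzian derivative, which $G$ has in this range.

\textit{Uniqueness.} Let $E,\tilde E\in\mathcal E$ have the modes $\psi,\tilde\psi$, and put $\varrho^2=(\epsilon-2D)/3\ge0$. Equation \eqref{modes} shows that $G'(E_k)=3(E_k^2-\varrho^2)>0$, so no $E_k$ vanishes. After a shift, $E_k$ and $\tilde E_k$ have the same sign for every $k$. Their difference $d$ satisfies $pd_{k+1}+qd_{k-1}=S_kd_k$, where
\[
S_k=d_k^2+3(E_k\tilde E_k-\varrho^2)\ge d_k^2+\sqrt{G'(E_k)G'(\tilde E_k)}.
\]
The inequality follows from $(xy-\varrho^2)^2-(x^2-\varrho^2)(y^2-\varrho^2)=\varrho^2(x-y)^2$. For $\omega_k=(\psi_k\tilde\psi_k)^{1/2}$, Eq.~\eqref{modes} and the Cauchy--Schwarz inequality give
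\[
p\omega_{k-1}+q\omega_{k+1}\le\sqrt{G'(E_k)G'(\tilde E_k)}\;\omega_k.
\]
Multiply $S_k|d_k|\le p|d_{k+1}|+q|d_{k-1}|$ by $\omega_k$ and sum. The outcome is $\sum\omega_k|d_k|^3\le0$, so $E=\tilde E$.

\textit{Nondegeneracy.} Put $\chi=E''(0)$. Differentiating \eqref{branch} gives
\[
L\chi-6E\phi^2=g''(0)\one,\qquad g''(0)=-6\sum\psi_kE_k\phi_k^2,\qquad g'''(0)=-\sum\psi_k(18E_k\phi_k\chi_k+6\phi_k^3).
\]
Suppose that $g''(0)=0$. Define
\[
\theta_k=\chi_k/\phi_k,\qquad c_k=p\psi_k\phi_{k+1}=q\psi_{k+1}\phi_k,\qquad J_k=c_k(\theta_{k+1}-\theta_k)=p\psi_k\chi_{k+1}-q\psi_{k+1}\chi_k.
\]
The equation for $\chi$ becomes $J_k-J_{k-1}=6\psi_kE_k\phi_k^2$. Since $J_k\to0$ at both ends, $J_k=O(\psi_k\phi_k^2)$. Summation by parts thus leaves no boundary terms, and
\[
g'''(0)=3\sum\frac{J_k^2}{c_k}-6\sum\psi_k\phi_k^3.
\]
Now $c_k+c_{k-1}=G'(E_k)\psi_k\phi_k\le3E_k^2\psi_k\phi_k$, because $2D\le\epsilon$. Therefore
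\[
12\psi_k\phi_k^3\le\frac{(J_k-J_{k-1})^2}{c_k+c_{k-1}}\le\frac{J_k^2}{c_k}+\frac{J_{k-1}^2}{c_{k-1}}.
\]
Summing gives $g'''(0)\ge12\sum\psi_k\phi_k^3>0$. Then $g$ would change sign, which contradicts $g\ge0$. Hence $m_E=2$ and $g_E=-3\sum\psi_kE_k\phi_k^2>0$.

\textit{Evaluation.} The entire functions \eqref{Phi} are defined for every bistable $\eta$. Stationary fronts correspond to the real solutions of
\begin{equation}
\Phi_-(x)=\Phi_+(y),\qquad\Phi_-(\lambda_-x)=\Phi_+(\lambda_+y). \label{match}
\end{equation}
Any such front lies in $[A_-,A_+]$, since $F$ cannot vanish at an extremum outside this interval. By rule (ii) and its mirror image, \eqref{match} is solvable exactly when $v=0$. Undoing the normalization of $\psi$ and $\phi$ in \eqref{law} gives the final formula.

\begin{result}
Let $|\alpha|<D\le\epsilon/2$. A threshold $\eta_c$ is the largest bistable $\eta$ for which \eqref{match} has a real solution. At $\eta_c$, the nondecreasing stationary front $E_k=\Phi_-(\lambda_-^kx)$ is unique up to shifts. Put $\phi_k=\lambda_-^k\Phi_-'(\lambda_-^kx)$ and $\psi_k=(p/q)^k\phi_k$. Then $\sum\psi_kE_k\phi_k^2<0$ and, as $\eta\downarrow\eta_c$,
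\begin{equation}
v=-(1+o(1))\,\frac{\big[-3\big(\sum\psi_k\big)\big(\sum\psi_kE_k\phi_k^2\big)\big]^{1/2}}{\pi\sum\psi_k\phi_k}\,\sqrt{\eta-\eta_c}. \label{sqrt}
\end{equation}
\end{result}

For $\alpha=0$, this proves the formal law of Carpio and Bonilla \cite{carpio} for the cubic in the stated range.

\subsection*{Discussion and conclusions}

Equations \eqref{minimax}, \eqref{rec} and \eqref{sqrt} express the velocity through $\eta,\epsilon,D,\alpha$, without the simulated profile needed in \cite{pinto}. They also show the limits of the linear dependence on $\alpha$ discussed there. The profile itself depends on $\alpha$, and this produces the quadratic term in \eqref{v2}. The couplings simulated in \cite{pinto}, namely $\epsilon=1$, $D=0.1$ and $\alpha=-0.05$, are covered by Results 1, 4 and 5.

Result 4 shows that a reversal of the front as $\eta$ varies always passes through a pinning interval, however large $D$ is. No expression analytic in $\eta$ can therefore be exact across a reversal, and a remainder in \eqref{expo} is unavoidable. This separates the cubic from the special nonlinearities that have no pinning \cite{hpsand,hesoun}.

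There is also a consequence in two dimensions. The proofs of uniqueness and nondegeneracy used the threshold only through \eqref{nobar}. That property holds whenever $v<0$ at arbitrarily close parameter values, whichever parameter is varied. Consider $\dot u=\Delta u+\gamma(1-u^2)(u-a)$, with $\Delta$ the lattice Laplacian. Fronts along an axis have $D=1$ and $\epsilon=\gamma(1+a^2/3)$, so Conditions A and B of \cite{hmp} hold for all $\gamma\ge2$. Theorem 1.1 of that work states that, under these conditions, the pinning threshold on the square lattice is discontinuous in the direction of propagation at the axes. This \textit{crystallographic pinning}, for which \cite{hmp} cites numerical evidence in the cubic case, is thus established for $\gamma\ge2$.

Some limitations remain. Equation \eqref{minimax} is variational, not an elementary closed form. The constants in Result 2 are not optimized, so at moderate $h$ one should insert $1+Q_N$ directly in Result 1, provided it is positive. For $2D>\epsilon$, I have shown that the orders $m_E$ are finite and even, but not that they equal two. For $|\alpha|\ge D$, only weak discreteness is covered.

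\end{document}
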